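# The Price of Exclusion: A Non-Elementary Speed-Up for First-Order Bi-Intuitionistic Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyon, Shillito, and Tiu showed that exclusion, the dual of implication, can be added conservatively to first-order intuitionistic logic. We prove that it nevertheless cannot be removed from proofs at elementary cost. We give intuitionistic sentences that have polynomial-size proofs with exclusion, but whose intuitionistic proofs have size at least a tower of exponentials of linear height. The lower bound allows arbitrary cuts, as well as the constant domain axiom. The short proofs use one fixed bi-intuitionistic lemma, which is provable in all their calculi and in Rauszer's logic. We also show that conservativity fails in the presence of an induction scheme, even over the logic of constant domains, and that first-order tense logic has a non-elementary speed-up over quantified S4 with the Barcan formula. The lower bounds come from a pseudo-model in which a large finite cycle at the root is matched with generically ordered infinite grids at the successors.

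## 1 Introduction

Bi-intuitionistic logic, studied extensively by Rauszer [18], supplements the intuitionistic connectives with *exclusion*, written here as $\ominus$. The connective is governed by residuation: $\varphi\to\psi\lor\chi$ is a theorem exactly when $(\varphi\ominus\psi)\to\chi$ is. In a Kripke model, exclusion inspects earlier worlds, whereas implication inspects later ones. The propositional extension is conservative. With quantifiers, however, residuation yields the *quantifier shift axiom* $\forall x(\varphi\lor\psi)\to\forall x\varphi\lor\psi$, with $x$ not free in $\psi$ (see [2, 10]). Rauszer's first-order logic is therefore conservative over the logic of constant domains $\mathsf{IQC}$ [9], but not over intuitionistic logic $\mathsf{IQ}$. Lyon, Shillito, and Tiu [11] removed this obstacle with a polytree sequent calculus for increasing domains that is conservative over $\mathsf{IQ}$.

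These results suggest that the quantifier shift is all that exclusion contributes to intuitionistic reasoning, so that exclusion is dispensable once the shift is either blocked or accepted. There are two standard tests of such a claim. Can the new connective be removed from a proof at reasonable cost? Does the extension remain conservative when the connective may occur in axiom schemes? The modality of S4 passes the second test over Heyting arithmetic [4, 6]. Predicative classes over set theory fail both (see [16] for the speed-up).

The known conservativity proofs for exclusion answer neither question. They use Kripke completeness or full cut-elimination. The latter is non-elementary [13, 22], but this leaves open a cheap translation that removes exclusion and keeps cuts.

In this paper, we show that exclusion fails both tests.

- There are exclusion-free sentences $\varphi_n$ with polynomial-size bi-intuitionistic proofs, such that every exclusion-free proof of $\varphi_n$ contains a sequent whose size is a tower of exponentials of height $n-O(1)$ (Theorem 24). The short proofs exist in the weakest calculus considered in [11]. The lower bound permits both cut and the quantifier shift.
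- A single instance of induction containing exclusion implies an exclusion-free sentence that does not follow in $\mathsf{IQC}$ from all exclusion-free instances (Theorem 25).
- The same speed-up separates first-order tense logic from quantified S4 with the Barcan formula (Corollary 26).

Exclusion thus has a source of strength that is independent of the collapse of domains. Our sentences describe a world whose elements form a very long cycle, listed in a certain order. At later worlds, the same elements carry a second order in which each has a strictly greater neighbour. This is impossible, since finite sets have maxima. The quick proof of this fact runs an induction along the first order and keeps track of maxima in the second. It needs both orders in one formula. At a later world, however, the predicate for the first order may have grown into the total relation, and then no intuitionistic formula can recover it. Exclusion can.

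The main work is to rule out every other short proof. Since cuts are allowed, we cannot count Herbrand instances, as is done for speed-ups over cut-free calculi [1, 13, 22]. We instead construct a forcing relation that refutes $\varphi_n$ and is sound for all inferences between sequents of moderate size.

Several ingredients have precedents. The combinatorial statement is the graph ordering principle from the study of resolution [20, 21]. The acceleration of induction is due to Orevkov [13], and we combine it with the abbreviation method of Ferrante, Rackoff, and Solovay [3, 16]. Limited communication between a world and its successors underlies Hrubeš's propositional lower bound [7] and the failure of interpolation for $\mathsf{IQC}$ [12]. Infinite structures are used to obstruct proofs about finite ones in [14, 19]. The cost of eliminating connectives from propositional intuitionistic proofs is studied by Jeřábek [8]. We know of no earlier lower bound on the cost of eliminating exclusion from first-order proofs with cut.

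**Outline of Paper.** Section 2 fixes the calculi. Section 3 defines the sentences and gives their short proofs. Section 4 develops generic orders, which are used in Section 5 to prove the lower bounds and the main theorems. Section 6 lists open problems. Two proofs that follow standard patterns are given in Appendix A.

## 2 Logical Preliminaries

Formulae are built from atoms with $\bot,\top,\land,\lor,\to,\ominus,\forall,\exists$. As in [11], function symbols are allowed and there is no built-in equality. We write $\neg\varphi$ for $\varphi\to\bot$ and identify formulae up to renaming of bound variables. In a Kripke model, $\varphi\ominus\psi$ holds at $w$ iff some $v\le w$ satisfies $\varphi$ but not $\psi$.

The *size* of a formula, sequent, or proof is its number of symbol occurrences, where a variable or label counts as one symbol. We put $\mathrm{tow}(0)=0$ and $\mathrm{tow}(n+1)=2^{\mathrm{tow}(n)}$. **All sequent calculi in this paper include cut.**

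**Definition 1 (Gentzen Systems).** $\mathsf{LD}$ is Gentzen's classical calculus for exclusion-free formulae, with the right implication rule restricted to the form
$$\frac{\Gamma,\varphi\vdash\psi}{\Gamma\vdash\varphi\to\psi}.$$

Every $\mathsf{LJ}$-proof is an $\mathsf{LD}$-proof. Moreover, $\mathsf{LD}$ proves the quantifier shift axiom, and hence all theorems of $\mathsf{IQC}$. The usual Hilbert and natural deduction systems for $\mathsf{IQ}$ and $\mathsf{IQC}$ translate into $\mathsf{LD}$ with polynomial overhead.

Next, we recall the calculi of [11], whose propositional part goes back to [15]. A *polytree sequent* $\mathcal R,\mathcal T,\Gamma\vdash\Delta$ consists of relational atoms $wRu$, domain atoms $w:x$, and labeled formulae $w:\varphi$. The relational atoms form a tree on the labels once their orientation is ignored. We write $w\twoheadrightarrow u$ if $\mathcal R$ contains a directed path, possibly empty, from $w$ to $u$. A term is *available* for $u$ if for each of its variables $x$ there is an atom $w:x$ with $w\twoheadrightarrow u$.

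**Definition 2 (Polytree Calculi).** The initial sequents of $\mathsf{LBIQ}(\mathcal{ID})$ have $w:\bot$ on the left, or $w:\top$ on the right, or an atomic formula at $w$ on the left and at $u$ on the right with $w\twoheadrightarrow u$. The rules for $\land$ and $\lor$ are the usual invertible rules at a single label. The other rules are read bottom-up as follows.

| Rule | Principal formula | Effect | Condition |
|---|---|---|---|
| $({\to}\mathrm R)$ | $w:\varphi\to\psi$, right | replace by $wRu$, with $u:\varphi$ left and $u:\psi$ right | $u$ fresh |
| $({\ominus}\mathrm L)$ | $w:\varphi\ominus\psi$, left | replace by $uRw$, with $u:\varphi$ left and $u:\psi$ right | $u$ fresh |
| $({\to}\mathrm L)$ | $w:\varphi\to\psi$, left | branch: add $u:\varphi$ right, or $u:\psi$ left | $w\twoheadrightarrow u$ |
| $({\ominus}\mathrm R)$ | $u:\varphi\ominus\psi$, right | branch: add $w:\varphi$ right, or $w:\psi$ left | $w\twoheadrightarrow u$ |
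| $(\forall\mathrm R)$ | $w:\forall x\varphi$, right | replace by $wRu$, $u:y$, and $u:\varphi(y/x)$ right | $u,y$ fresh |
| $(\exists\mathrm L)$ | $w:\exists x\varphi$, left | replace by $w:y$ and $w:\varphi(y/x)$ left | $y$ fresh |
| $(\forall\mathrm L)$ | $w:\forall x\varphi$, left | add $u:\varphi(t/x)$ left | $w\twoheadrightarrow u$, $t$ available for $u$ |
| $(\exists\mathrm R)$ | $w:\exists x\varphi$, right | add $w:\varphi(t/x)$ right | $t$ available for $w$ |
| $(ds)$ | $w:p(\vec t\,)$, left | add $w:x$ for each variable $x$ of $\vec t$ | |
| $(cut)$ | | branch: add $w:\varphi$ right, or $u:\varphi$ left | $w\twoheadrightarrow u$ |

Omitting $(ds)$ gives $\mathsf{LBIQ}^-$. Omitting the availability conditions as well gives the constant domain calculus $\mathsf{LBIQ}(\mathcal{CD})$. A *proof of a sentence* $\varphi$ is a proof of $\vdash w:\varphi$.

Every $\mathsf{LBIQ}^-$-proof is a proof in the other two calculi. By an *intuitionistic derivation* we mean a natural deduction derivation in which formulae $\varphi\ominus\psi$ are treated as atoms.

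**Lemma 3 (Simulation).** *Let $\mathcal D$ be an intuitionistic derivation of $\psi$ from $\Sigma$. Let $S$ be a polytree sequent with $u:\psi$ on the right. Suppose that each member of $\Sigma$ occurs on the left at some label $w\twoheadrightarrow u$, and that the free variables of $\Sigma,\psi$ are available for $u$. Then $S$ has an $\mathsf{LBIQ}^-$-proof of size polynomial in the sizes of $\mathcal D$ and $S$.*

*Proof.* See Appendix A. ∎

## 3 Short Proofs with Exclusion

### 3.1 The Sentences

Our signature has a constant $0$, unary function symbols $f,g$, a propositional atom $s$, binary predicates $\approx,\sqsubseteq,A$, and a ternary predicate $P$.

**Definition 4.** Each of the sentences $\kappa,\beta,\pi$ is the conjunction of the universal closures of the formulae listed for it.

For $\kappa$:

- (K1) reflexivity, symmetry, and transitivity of $\approx$, and $x\approx y\to fx\approx fy\land gx\approx gy$;
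- (K2) $A(0,y)$;
- (K3) $A(x,y)\to s\lor x\approx y\lor(\neg(fx\approx0)\land A(fx,y))$.

For $\beta$:

- (B1) transitivity of $\sqsubseteq$, together with $x\sqsubseteq y\lor y\sqsubseteq x$ and $x\approx y\to y\sqsubseteq x$;
- (B2) $\neg(fx\sqsubseteq x\land gx\sqsubseteq x)$.

For $\pi$:

- (P1) $P(x,0,fx)$;
- (P2) $P(x,y,z)\land P(z,y,z')\to P(x,fy,z')$.

For $n\ge1$, put
$$
\begin{aligned}
\gamma_n&:=P(0,0,z_1)\land P(0,z_1,z_2)\land\dots\land P(0,z_{n-1},z_n),\\
\tau_n&:=\forall z_1\dots\forall z_n(\gamma_n\to s\lor fz_n\approx0),\\
\varphi_n&:=\kappa\land(s\to\beta)\land\pi\land\tau_n\to s\lor\neg s,\\
\varphi_\infty&:=\kappa\land(s\to\beta)\land\exists z(fz\approx0)\to s\lor\neg s.
\end{aligned}
$$

As long as $s$ fails, $A(x,y)$ may be read as saying that $y$ occurs in the walk $x,fx,ffx,\dots$ before its next return to $0$. The intended meaning of $P(x,y,z)$ is $x+2^y=z$.

**Example 5.** Let us see why $\varphi_n$ is intuitionistically valid. Suppose that its antecedent holds at $w$ and that $s$ does not. By $\pi$ and $\tau_n$, we have $f^N0\approx0$ at $w$, where $N=\mathrm{tow}(n)+1$. By $\kappa$, every element of the domain $D(w)$ is equivalent to some $f^i0$ with $i<N$. If $s$ held at a world above $w$, then by (B1) the set $D(w)$ would have a $\sqsubseteq$-greatest element there. This contradicts (B2), so $\neg s$ holds at $w$.

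### 3.2 One Bi-Intuitionistic Lemma

For a formula $\theta(x,y)$, let
$$\langle\theta\rangle(x,y):=\exists x'\exists y'(x'\approx x\land y'\approx y\land\theta(x',y')).$$
Define
$$
\begin{aligned}
Y(x,y)&:=(\kappa\land\langle A\rangle(x,y))\ominus s,\\
W(x,y)&:=Y(0,fy)\land Y(0,gy)\land\big(x\approx y\lor(\neg(fx\approx0)\land Y(fx,y))\big),\\
\varepsilon_1&:=\forall x\forall y(\kappa\land\langle A\rangle(x,y)\to s\lor Y(x,y)),\\
\varepsilon_2&:=\forall x\forall y(Y(x,y)\to\langle W\rangle(x,y)),
\end{aligned}
$$
and let $\varepsilon:=\varepsilon_1\land\varepsilon_2$. The formula $Y$ records what $A$ was before $s$ became true. The point of $\varepsilon_2$ is that $Y$ inherits (K3) without the disjunct $s$. The brackets $\langle\cdot\rangle$ supply witnesses that exist at the earlier world, which lets us avoid $(ds)$.

**Lemma 6.** *The sentence $\varepsilon$ is provable in $\mathsf{LBIQ}^-$.*

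*Proof.* For $\varepsilon_1$, apply the right rules until $u:\kappa\land\langle A\rangle(x,y)$ is on the left and $u:s,\ u:Y(x,y)$ are on the right. Then apply $({\ominus}\mathrm R)$ with both labels equal to $u$. Each premise has the same labeled formula on both sides, and so is provable by Lemma 3. This argument works at any label and in any context.

Next, there is an intuitionistic derivation
$$\text{of }\ s\lor W(x',y')\ \text{ from }\ \varepsilon_1,\ \kappa,\ A(x',y').\tag{1}$$
Indeed, $\varepsilon_1$, $\kappa$, and reflexivity turn any $A(t,t')$ into $s\lor Y(t,t')$. Apply this to the instances $A(0,fy')$ and $A(0,gy')$ of (K2), and to the last disjunct of (K3). Distributing gives $s\lor W(x',y')$.

For $\varepsilon_2$, apply the right rules, then $({\ominus}\mathrm L)$, and then $(\land\mathrm L)$ and $(\exists\mathrm L)$. The resulting sequent contains $vRu$, the domain atoms $v:x'$ and $v:y'$, and
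$$v:\kappa,\ \ v:x'\approx x,\ \ v:y'\approx y,\ \ v:A(x',y')\ \vdash\ v:s,\ \ u:\langle W\rangle(x,y).$$
Cut in $v:\varepsilon_1$. Since $x',y'$ are available for $v$, Lemma 3 and (1) allow us to cut in $v:s\lor W(x',y')$. Apply $(\lor\mathrm L)$. The first premise is initial. In the second, $x',y'$ are available for $u$, so Lemma 3 yields $u:\langle W\rangle(x,y)$. ∎

**Remark 7.** The sentence $\varepsilon$ is also provable in any extension of $\mathsf{IQ}$ closed under residuation, and in particular in Rauszer's Hilbert system. Residuating $Y\to Y$ gives $\varepsilon_1$. From (1) we then obtain $\kappa\land\langle A\rangle\to s\lor\langle W\rangle$, and residuating again gives $\varepsilon_2$.

### 3.3 The Upper Bound

From here on, the reasoning is purely intuitionistic. Put $X:=\langle Y\rangle$ and
$$
\begin{aligned}
O(x)&:=X(0,x),\\
C(x)&:=\exists z\big(O(z)\land\forall y(X(x,y)\to y\sqsubseteq z)\big),\\
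I(x)&:=O(x)\land(s\to\neg C(x)).
\end{aligned}
$$
Informally, $O$ is the cycle, and $C(x)$ says that the segment starting at $x$ has an upper bound in $O$.

**Lemma 8.** *The following have intuitionistic derivations from $\varepsilon$, $\kappa$, and $s\to\beta$:*

1. $s\lor I(0)$;
2. $\forall x(I(x)\to I(fx))$;
3. $\forall x(I(x)\land fx\approx0\to\neg s)$.

*Proof.* By $\varepsilon_2$ and transitivity, $X(x,y)$ gives $x'\approx x$ and $y'\approx y$ with $W(x',y')$. Using (K1), we obtain
$$X(x,y)\to O(fy)\land O(gy)\land\big(x\approx y\lor(\neg(fx\approx0)\land X(fx,y))\big).\tag{2}$$
In particular, $O$ is closed under $f$ and $g$.

*Claim 1.* By (K1), (K2), and $\varepsilon_1$, we have $s\lor O(0)$. It remains to derive $s\to\neg C(0)$. Assume $s$, so that $\beta$ holds. If $z$ witnesses $C(0)$, then $O(fz)$ and $O(gz)$. Hence $fz\sqsubseteq z$ and $gz\sqsubseteq z$, contrary to (B2).

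*Claim 2.* Assume $I(x)$. Then $O(fx)$. Assume $s$, and let $z$ witness $C(fx)$. By (B1), one of $x,z$ is an upper bound of both. Call it $z'$, and note that $O(z')$. If $X(x,y)$, then (2) gives $x\approx y$ or $X(fx,y)$, and in either case $y\sqsubseteq z'$. Thus $C(x)$, contrary to $I(x)$.

*Claim 3.* Assume $I(x)$, $fx\approx0$, and $s$. By (2), $X(x,y)$ implies $x\approx y$, and hence $y\sqsubseteq x$. So $x$ witnesses $C(x)$, contrary to $I(x)$. ∎

**Lemma 9 (Acceleration).** *The sentence $\exists z_1\dots\exists z_n(\gamma_n\land I(z_n))$ has an intuitionistic derivation of size polynomial in $n$ from $\pi$, $I(0)$, and $\forall x(I(x)\to I(fx))$.*

*Proof.* See Appendix A. ∎

**Proposition 10.** *The sentence $\varphi_n$ has intuitionistic derivations from $\varepsilon$ of size polynomial in $n$. Consequently, it has polynomial-size proofs in $\mathsf{LBIQ}^-$ and in Rauszer's Hilbert system.*

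*Proof.* Assume the antecedent of $\varphi_n$. By Lemma 8(1), either $s$ holds and we are done, or $I(0)$ holds. In the latter case, Lemmas 8(2) and 9 give $z_1,\dots,z_n$ with $\gamma_n$ and $I(z_n)$. Now $\tau_n$ gives $s\lor fz_n\approx0$, and Lemma 8(3) gives $s\lor\neg s$. The second claim follows from Lemmas 3 and 6 and Remark 7. ∎

## 4 Generic Orders

This section constructs classical structures satisfying $\beta$. They will serve as the successor worlds of our pseudo-model. The key property is Lemma 15: what holds of a tuple in all of these structures depends only on the short-range relative positions of its entries.

Let $H=\mathbb N\times\mathbb Z^2$, and let $o=(0,(0,0))$. The sets $\{i\}\times\mathbb Z^2$ are called *planes*. The group $\mathbb Z^2$, with basis $e_1,e_2$ and maximum norm $|\cdot|$, acts on each plane by translation. The distance between $h$ and $h+d$ is $|d|$, and points of different planes are infinitely far apart. The *$r$-box* about $h$ is $\{h+d:|d|\le r\}$.

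A strict linear order $<$ on a subset of $H$ or of $\mathbb Z^2$ is *ascending* if $h<h+e_1$ or $h<h+e_2$ whenever all three points belong to the subset.

**Lemma 11.** *Let $Z$ be a finite union of boxes at pairwise distance at least $2$. Every ascending order on $Z$ extends to an ascending order on the union of the planes meeting $Z$.*

*Proof.* Order the remaining points lexicographically and place them above $Z$. For $h\in Z$, either both $h+e_1,h+e_2$ lie in $Z$ and the hypothesis applies, or one of them lies outside $Z$ and is greater than $h$.

Now let $h\notin Z$. The points $h+e_1$ and $h+e_2$ are at distance $1$. If both were in $Z$, they would lie in one box, which would then contain $h$. So one of them is outside $Z$, and it is lexicographically greater than $h$. ∎

**Definition 12 (Generic Order).** A *request* over an order $<$ is a linear order $\prec$ on a disjoint union $Z\sqcup L$, where $Z\subseteq H$ and $L\subseteq\mathbb Z^2$ are finite, that agrees with $<$ on $Z$ and with some ascending order of $\mathbb Z^2$ on $L$. Plane $i$ *meets* the request if the map that fixes $Z$ and sends $p\in L$ to $(i,p)$ is an order embedding. An ascending order on $H$ is *generic* if every request over it is met by some plane.

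**Lemma 13.** *Every ascending order on a union of finitely many planes extends to a generic order. In particular, generic orders exist.*

*Proof.* List the countably many triples $(Z,L,\prec)$ so that each occurs infinitely often. Add the remaining planes one at a time, considering one triple at each step. If the triple is not a request over the order built so far, put the new plane on top, ordered lexicographically.

Otherwise, give the new plane an ascending order extending $\prec$ on $L$. The union of this order, the old order, and $\prec$ is acyclic. To see this, note that a point outside $Z\sqcup L$ can be removed from any cycle by transitivity, and that a cycle within $Z\sqcup L$ would be a $\prec$-cycle. Extend the union to a linear order. It is ascending, since this condition concerns each plane separately. The limit order is generic. ∎

A generic order $<$ determines a *generic structure* $H_<$, a classical structure with domain $H$. In it, $0$ denotes $o$, and $f$ and $g$ are the translations by $e_1$ and $e_2$. The predicate $\approx$ is identity, $\sqsubseteq$ is $\le$, the atom $s$ is true, and $A,P$ hold of all tuples. Every generic structure satisfies $\kappa$, $\beta$, $\pi$, and all $\tau_n$.

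Throughout this section and Section 5.1, formulae are exclusion-free and in the signature of Section 3.1. For a finite set $V$ of variables, put $V_0=V\cup\{0\}$. Assignments $b,c$ into $H$ are extended by $b(0)=c(0)=o$. We write $(<,b)\cong_r(<',c)$ *on $V$* if
$$b(y)+d<b(z)+d'\iff c(y)+d<'c(z)+d'$$
for all $y,z\in V_0$ and $|d|,|d'|\le r$. Since the orders are linear, the corresponding equalities are preserved too.

**Lemma 14 (Locality).** *Let $<,<'$ be generic and let $\theta$ have size at most $m$. If $(<,b)\cong_{3^m}(<',c)$ on $FV(\theta)$, then $H_<\models\theta[b]$ iff $H_{<'}\models\theta[c]$.*

*Proof.* We use induction on $\theta$. Atoms are preserved because their terms have depth at most $m$, and the connective cases are immediate. For the quantifiers, by symmetry it suffices to show the following. If $(<,b)\cong_{3r}(<',c)$ on $V$, $x\notin V$, and $h\in H$, then some $h'$ satisfies $(<,b[h/x])\cong_r(<',c[h'/x])$ on $V\cup\{x\}$.

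If $h=b(y)+d$ with $y\in V_0$ and $|d|\le2r$, take $h'=c(y)+d$. Otherwise, the $r$-box about $h$ is disjoint from the $r$-boxes about the points $b(y)$. Let $Z$ be the union of the $r$-boxes about the points $c(y)$, and let $L=\{d:|d|\le r\}$. Map $Z\sqcup L$ injectively into $H$ by $c(y)+d\mapsto b(y)+d$ and $d\mapsto h+d$. Pulling back $<$ gives a request over $<'$. If plane $i$ meets it, take $h'=(i,(0,0))$. ∎

We now forget the orders. Write $b\sim_r c$ *on $V$* if
$$b(y)+d=b(z)\iff c(y)+d=c(z)\tag{3}$$
for all $y,z\in V_0$ and $|d|\le r$. Put $\rho(m)=3^m\cdot5^{m^2+1}$.

**Lemma 15 (Independence).** *Let $\theta$ have size at most $m$, and let $b\sim_{\rho(m)}c$ on $V=FV(\theta)$. Then $\theta[b]$ holds in all generic structures iff $\theta[c]$ does.*

*Proof.* Put $r=3^m$ and let $<$ be generic. By Lemma 14 and symmetry, it suffices to find a generic $<'$ with $(<,b)\cong_r(<',c)$ on $V$.

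There are at most $m^2$ unordered pairs in $V_0$. Hence, for some $R=5^jr$ with $0\le j\le m^2$, no distance between points $c(y),c(z)$ lies in $(R,5R]$. Being at distance at most $R$ is then an equivalence relation on these points. Since $5R\le\rho(m)$, the assignment $b$ has the same gap, induces the same classes on $V_0$, and has the same differences within each class.

Choose a representative $y$ of each class. Let $Z_b$ and $Z_c$ be the unions of the $2R$-boxes about the corresponding points $b(y)$ and $c(y)$. In each union, distinct boxes are at distance greater than $R$, and so at least $2$. Translating box by box gives a bijection $Z_c\to Z_b$. It sends $c(z)+d$ to $b(z)+d$ for all $z\in V_0$ and $|d|\le r$.

Pull $<$ back along this bijection. The resulting order on $Z_c$ is ascending, since points at distance $1$ lie in the same box. By Lemmas 11 and 13, it extends to a generic order $<'$, which is as required. ∎

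Let $\mathrm{Ind}(\theta)$ denote the universal closure of
$$\theta(0)\land\forall x(\theta(x)\to\theta(fx))\to\forall x\,\theta(x).$$
Although $H$ has many $f$-orbits, formulae cannot separate them.

**Lemma 16.** *Every generic structure satisfies $\mathrm{Ind}(\theta)$ for every $\theta$.*

*Proof.* Fix the parameters. Suppose that $\theta$ holds at $o$, is preserved by adding $e_1$, and fails at $h$. Let $m$ be the size of $\theta$, put $r=3^m$, and let $Z$ be the union of the $r$-boxes about $o$ and the parameters.

Choose $h_1=o+je_1$ and $h_2=h-j'e_1$, with $j,j'\ge0$, whose $r$-boxes are disjoint from each other and from $Z$. Then $\theta$ holds at $h_1$ and fails at $h_2$. Let $L\subseteq\mathbb Z^2$ consist of the $r$-boxes about $(0,0)$ and $(2r+2,0)$. Order $Z\sqcup L$ by identifying these boxes with those about $h_1$ and $h_2$. By Lemma 11, this is a request, so it is met by some plane $i$.

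By Lemma 14, $\theta$ holds at $(i,(0,0))$ and fails at $(i,(2r+2,0))$. This contradicts preservation under adding $e_1$. ∎

## 5 Long Proofs without Exclusion

Fix an integer $\ell$ larger than a suitable absolute constant. It will bound the sizes of sequents. Put $m=\ell^2$, $\rho=\rho(m)$, and $Q=2^{m+1}\rho$. A formula is *small* if its size is at most $m$. Fix also an integer
$$N>(m+1)(2Q+1)^2,\tag{4}$$
and let $M=\lfloor\sqrt N\rfloor$. The right-hand side of (4) is $2^{O(\ell^4)}$.

### 5.1 The Pseudo-Model

The *root structure* has domain $\mathbb N$. Write $\bar k\in\{0,\dots,N-1\}$ for the residue of $k$ modulo $N$. The constant $0$ denotes zero, $s$ is false, $\sqsubseteq$ is empty, and
$$
\begin{gathered}
fk=k+1,\qquad gk=k+M,\qquad j\approx k\iff\bar\jmath=\bar k,\\
A(j,k)\iff\bar\jmath\le\bar k,\qquad P(i,j,k)\iff i+2^j=k.
\end{gathered}
$$
This structure has no homomorphism into a generic structure. We will instead map a few elements at a time, and only approximately.

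Let $d=(d_1,d_2)\in\mathbb Z^2$ act on $\mathbb Z/N$ by adding $d_1+Md_2$. For assignments $a$ into $\mathbb N$ and $b$ into $H$, define $a\sim_r b$ on $V$ as in (3), with $a(0)=0$ and with the values of $a$ read modulo $N$.

**Lemma 17 (Lifting).** *Let $V$ contain at most $m$ variables.*

1. *Suppose that $r\le Q$, $x\notin V$, and $a\sim_{2r}b$ on $V$. For each $k\in\mathbb N$ there is an $h\in H$, and for each $h\in H$ there is a $k\in\mathbb N$, such that $a[k/x]\sim_r b[h/x]$ on $V\cup\{x\}$.*
2. *For each $a$ there is a $b$ with $a\sim_{2\rho}b$ on $V$.*

*Proof.* If $0<|d|\le Q$, then $|d|<M$, and so $0<|d_1+Md_2|<N$. Thus $d$ fixes no point of either $\mathbb Z/N$ or $H$. This settles the conditions (3) with $y=z$.

For the first claim, suppose that the given element is the translate, by some $d$ with $|d|\le r$, of the value of some $y\in V_0$. Answer with the same translate on the other side. The new conditions then follow from the old ones at radius $2r$. Otherwise, answer with an element that is not such a translate. At most $(m+1)(2r+1)^2<N$ points or residues must be avoided, so this is possible.

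For the second claim, start with the empty set of variables at radius $Q$. Apply the first claim $|V|$ times, halving the radius each time. ∎

**Definition 18.** A *lift* of $a$ on $V$ is an assignment $b$ with $a\sim_\rho b$ on $V$. For small $\theta$, we write $\boxdot\theta[a]$ if $\theta[b]$ holds in all generic structures, where $b$ is a lift of $a$ on $FV(\theta)$.

Lifts exist by Lemma 17, and the choice of lift is immaterial by Lemma 15. The statement $\boxdot\theta[a]$ plays the role of "$\theta$ holds at all proper successors of the root". It depends only on the values of $a$ on $FV(\theta)$.

**Lemma 19.** *Assume that all formulae mentioned are small.*

1. *Suppose that $\Gamma\cup\{\theta\}$ has at most $m$ free variables and that $\Gamma$ entails $\theta$ in generic structures. If $\boxdot\gamma[a]$ for all $\gamma\in\Gamma$, then $\boxdot\theta[a]$.*
2. *$\boxdot\theta(t/x)[a]$ iff $\boxdot\theta[a[t^a/x]]$, where $t^a$ is the value of $t$ under $a$.*
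3. *$\boxdot\forall x\theta[a]$ iff $\boxdot\theta[a[k/x]]$ for all $k\in\mathbb N$.*
4. *If $\theta$ is $t\approx t'$ or $\neg(t\approx t')$, then $\boxdot\theta[a]$ iff $\theta[a]$ is true in the root structure.*

*Proof.* For the first claim, use a single lift on all the free variables.

For the second, we may assume that $x$ is free in $\theta$. Choose $b$ with $a\sim_{2\rho}b$ on $V=FV(\theta(t/x))$. On both sides, $t$ denotes the translate of the value of one $y\in V_0$ by one vector of norm at most $m\le\rho$. Hence $b[t^b/x]$ is a lift of $a[t^a/x]$ on $FV(\theta)$, and the classical substitution lemma applies.

For the third, choose $b$ with $a\sim_{2\rho}b$ on $FV(\forall x\theta)$. The left-hand side says that, for all $h$, the formula $\theta[b[h/x]]$ holds in all generic structures. By Lemma 17(1), every $b[h/x]$ is a lift of some $a[k/x]$, and every $a[k/x]$ has a lift of this form.

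The fourth follows from (3), since $t$ and $t'$ together contain at most $m\le\rho$ function symbols. ∎

**Definition 20 (Forcing).** For small formulae, define $a\Vdash\theta$ recursively. Atoms are evaluated in the root structure. The clauses for $\bot,\top,\land,\lor,\forall,\exists$ are the classical ones over $\mathbb N$. Finally,
$$a\Vdash\theta\to\theta'\quad\text{iff}\quad(a\nVdash\theta\text{ or }a\Vdash\theta')\ \text{ and }\ \boxdot(\theta\to\theta')[a].$$

**Lemma 21.** *For small formulae:*

1. *Forcing depends only on the free variables, and $a\Vdash\theta(t/x)$ iff $a[t^a/x]\Vdash\theta$.*
2. *(Persistence) If $a\Vdash\theta$, then $\boxdot\theta[a]$.*

*Proof.* Both claims are proved by induction on $\theta$. The first uses Lemma 19(2) in the implication case.

For the second, $\bot$, $s$, and $\sqsubseteq$-atoms are never forced. The formula $\top$ and all $A$- and $P$-atoms are true in generic structures. Lemma 19(4) handles $\approx$-atoms. The cases of $\land,\lor,\exists$ follow from Lemma 19(1), and the case of $\forall$ from Lemma 19(3). The implication case holds by definition. ∎

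**Lemma 22.** *The sentences $\kappa$, $s\to\beta$, $\pi$, and $\exists z(fz\approx0)$ are forced, while $s\lor\neg s$ is not. If $N=\mathrm{tow}(n)+1$ and $\tau_n$ is small, then $\tau_n$ is forced.*

*Proof.* If an implication holds in all generic structures under all assignments, the $\boxdot$-condition in its forcing clause is automatic. This applies to $s\to\beta$, which is forced because $s$ is not. It also applies to every implication in $\kappa$, $\pi$, and $\tau_n$, except for the negation in (K3). By Lemma 19(4), this negation is forced exactly when it is true in the root structure.

It therefore suffices to check classical truth in the root structure. For (K3), if $\bar x<\bar y$, then $0<\bar x+1\le\bar y$. For $\tau_n$, the formula $\gamma_n$ implies $z_n=\mathrm{tow}(n)=N-1$. The remaining conditions are immediate.

Finally, $s$ is not forced. Since $s$ is true in generic structures, $\boxdot\neg s$ fails, and so $\neg s$ is not forced either. ∎

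### 5.2 Soundness and the Speed-Up Theorem

Proofs may contain symbols outside our signature. We remove them by replacing every atom with a foreign predicate by $s$, and every term headed by a foreign function symbol by $0$. This commutes with substitution and does not increase size. In a polytree proof, we first erase all domain atoms and $(ds)$ steps, which leaves an $\mathsf{LBIQ}(\mathcal{CD})$-proof.

**Lemma 23 (Bounded Soundness).** *Suppose that a sentence has an $\mathsf{LD}$-proof, or an exclusion-free proof in one of the polytree calculi, in which all sequents have size at most $\ell$. Then the sentence is forced.*

*Proof.* First consider $\mathsf{LD}$. We show by induction that, for each sequent $\Gamma\vdash\Delta$ of the proof, every assignment forcing all of $\Gamma$ forces a member of $\Delta$. For all rules except right implication, the classical soundness argument applies, using Lemma 21(1) for the quantifiers.

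Suppose that $\Gamma\vdash\theta\to\theta'$ is inferred from $\Gamma,\theta\vdash\theta'$, and let $a$ force $\Gamma$. The induction hypothesis gives the first half of the clause for implication. The sequent is provable, so it is classically valid. Persistence and Lemma 19(1) therefore give $\boxdot(\theta\to\theta')[a]$.

Now consider a polytree proof. Since $({\ominus}\mathrm L)$ is not used, every sequent is a tree directed away from the original label. Let $K$ be a set of labels that contains the root and is closed under predecessors. The connected components of the remaining labels are called *blocks*. For a block $B$, put
$$\chi_B:=\bigwedge\Gamma_B\to\bigvee\Delta_B,$$
where $\Gamma_B$ and $\Delta_B$ are the formulae on the left and right with labels in $B$. These formulae have size $O(\ell)$, and so are small. We say that $(a,K)$ *refutes* the sequent if

- at labels in $K$, the assignment $a$ forces all left formulae and no right formulae, and
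- $\boxdot\chi_B[a]$ fails for every block $B$.

An unforced end sentence gives a refutation of the end sequent. It thus suffices to show that initial sequents have no refutation, and that a refutation of a conclusion yields one of some premise.

Let $(a,K)$ refute the conclusion of an inference. Choose one lift $b$ of $a$ on all variables free in the inference. There are at most $3\ell\le m$ of them. For each block $B$, choose a generic structure in which $\chi_B[b]$ is false. Call $u:\theta$ *true* if either $u\in K$ and $a\Vdash\theta$, or $\theta[b]$ holds in the structure chosen for the block of $u$. All left formulae of the conclusion are then true, and all right formulae are false.

By persistence, truth is preserved along edges. At each label, it respects $\bot,\top,\land,\lor$ and is closed under modus ponens, universal instantiation, and existential introduction. So the conclusion is not initial. Moreover, for every rule other than $({\to}\mathrm R)$, $(\forall\mathrm R)$, and $(\exists\mathrm L)$, some premise has all its left formulae true and all its right formulae false. That premise is refuted by $(a,K)$. In the case of $(cut)$, for instance, either $w:\theta$ is false or $u:\theta$ is true. Three rules remain.

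*The rule $({\to}\mathrm R)$ on $w:\theta\to\theta'$, with new label $u$.* If $w$ is in a block, add $u$ to that block. Its chosen structure makes $\theta$ true and $\theta'$ false. If $w\in K$, there are two cases. Either $a\Vdash\theta$ and $a\nVdash\theta'$, and we add $u$ to $K$. Or $\boxdot(\theta\to\theta')[a]$ fails, and $\{u\}$ becomes a new block.

*The rules $(\forall\mathrm R)$ and $(\exists\mathrm L)$ at a label in $K$, with eigenvariable $y$.* The forcing clause provides a counterexample or witness $k\in\mathbb N$. Replace $a$ by $a[k/y]$, and put the new label, if there is one, in $K$. Since $y$ is fresh, no other condition is affected.

*The same rules at a label in a block $B$.* Add the new label, if there is one, to $B$. Let $\chi'$ be the formula of this block in the premise. The structure chosen for $B$ falsifies $\forall y\chi'$ under $b$. By Lemma 19(3), $\boxdot\chi'[a[k/y]]$ fails for some $k$. Since $y$ is fresh, $(a[k/y],K)$ refutes the premise. ∎

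**Theorem 24 (Speed-Up).** *The exclusion-free sentences $\varphi_n$ have size $O(n)$ and satisfy the following.*

1. *They have proofs of size polynomial in $n$ in $\mathsf{LBIQ}^-$, $\mathsf{LBIQ}(\mathcal{ID})$, $\mathsf{LBIQ}(\mathcal{CD})$, and Rauszer's Hilbert system.*
2. *For all sufficiently large $n$, every proof of $\varphi_n$ in $\mathsf{LJ}$ or $\mathsf{LD}$, and every exclusion-free proof of $\varphi_n$ in one of the polytree calculi, contains a sequent of size greater than $\mathrm{tow}(n-2)$.*

*Hence no elementary function bounds the cost of eliminating exclusion, over either increasing or constant domains.*

*Proof.* The first claim is Proposition 10. For the second, take $\ell=\mathrm{tow}(n-2)$ and $N=\mathrm{tow}(n)+1=2^{2^\ell}+1$. For large $n$, condition (4) holds and $\varphi_n$ is small. By Lemma 22, the antecedent of $\varphi_n$ is forced and its consequent is not. So $\varphi_n$ is not forced, and Lemma 23 applies. ∎

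The lower bound concerns a single sequent. It therefore holds for dag-like proofs, however many lines they have.

### 5.3 Induction and Tense Logic

**Theorem 25 (Non-Conservativity).** *The sentence $\mathrm{Ind}(I)\to\varphi_\infty$ is provable in $\mathsf{LBIQ}^-$ and in Rauszer's system. However, the exclusion-free sentence $\varphi_\infty$ is not derivable in $\mathsf{IQC}$ from the exclusion-free instances of $\mathrm{Ind}$. Thus bi-intuitionistic logic with induction is not conservative over intuitionistic logic with induction, for either increasing or constant domains.*

*Proof.* Assume the antecedent of $\varphi_\infty$. By Lemma 8(1,2) and $\mathrm{Ind}(I)$, either $s$ or $\forall xI(x)$ holds. In the latter case, Lemma 8(3) gives $\neg s$. This is an intuitionistic derivation from $\varepsilon$, so the first claim follows from Lemmas 3 and 6 and Remark 7.

For the second claim, suppose that $\mathsf{LD}$ proves $\mathrm{Ind}(\theta_1)\land\dots\land\mathrm{Ind}(\theta_j)\to\varphi_\infty$. Choose $\ell$ bounding the sequents of this proof, and then choose $N$ satisfying (4). Each $\mathrm{Ind}(\theta_i)$ is forced. Indeed, the $\boxdot$-condition of its main implication holds by Lemma 16. The other condition holds by Lemma 21(1) and ordinary induction on $\mathbb N$. By Lemma 23, $\varphi_\infty$ is then forced, contrary to Lemma 22. ∎

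Finally, we transfer the speed-up to modal logic. Let $\mathsf{QS4}$ be the usual Hilbert system for classical predicate logic, extended with necessitation and the axioms K, T, and 4. Let $\mathrm{BF}$ be the Barcan scheme $\forall x\Box\theta\to\Box\forall x\theta$. The Gödel translation $\theta^\Box$ prefixes $\Box$ to every atom, implication, and universal formula. With $\blacklozenge$ for the past diamond, we extend it by
$$(\theta\ominus\psi)^\Box:=\Box\blacklozenge(\theta^\Box\land\neg\psi^\Box).$$

**Corollary 26.** *The tense sentence $\varepsilon^\Box$ is valid on all preorders with constant domains. The past-free sentences $\varphi_n^\Box$ have polynomial-size $\mathsf{QS4}$-derivations from $\varepsilon^\Box$. For large $n$, every proof of $\varphi_n^\Box$ in $\mathsf{QS4}+\mathrm{BF}$ contains a formula of size greater than $\mathrm{tow}(n-2)$.*

*Proof.* On preorders, $\Box\blacklozenge$ is equivalent to $\blacklozenge$, so the translation expresses the Kripke semantics of exclusion. Validity thus follows from Lemma 6 and the soundness of $\mathsf{LBIQ}(\mathcal{CD})$ for constant domain models [11]. The upper bound follows from Proposition 10, since the rule-by-rule Gödel translation of intuitionistic derivations has polynomial overhead.

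For the lower bound, choose $\ell,N$ as in Theorem 24. Let $\theta^\circ$ result from erasing all boxes in $\theta$. Evaluate small modal formulae classically in the root structure, with the additional clause
$$a\models\Box\theta\quad\text{iff}\quad a\models\theta\ \text{ and }\ \boxdot\theta^\circ[a].$$
In a proof whose formulae have size at most $\ell$, every line holds under all assignments. The quantifier axioms use Lemma 19(2), K uses Lemma 19(1), and BF uses Lemma 19(3). The axioms T and 4 are immediate. Necessitation is sound because $\theta^\circ$ is classically valid whenever $\theta$ is provable.

Induction on exclusion-free $\theta$, using persistence for atoms and universal formulae, shows that $a\models\theta^\Box$ iff $a\Vdash\theta$ whenever $\theta^\Box$ is small. Hence $\varphi_n^\Box$ fails, and it has no such proof. ∎

## 6 Concluding Remarks

The calculus of [11] prevents exclusion from proving new intuitionistic theorems. Our results show that exclusion still supplies lemmas and induction hypotheses that intuitionistic logic cannot replace. Dropping $(ds)$ does not change this, and neither does granting the quantifier shift to the intuitionistic side.

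Three questions remain open. First, our proofs never nest exclusion, and we do not know whether each further alternation of exclusion and implication gives another non-elementary speed-up on intuitionistic sentences. Second, $Y$ has free variables, and exclusion between sentences may be eliminable at elementary cost. Third, Theorem 25 concerns induction without axioms for addition and multiplication. It would be interesting to know how much arithmetic must be added to $\mathsf{IQC}$, in a language with further predicates, to restore conservativity.

## A Simulation and Acceleration Proofs

**Proof of Lemma 3.** First suppose that a sequent has $w:\theta$ on the left and $u:\theta$ on the right, with $w\twoheadrightarrow u$. It has a proof whose number of inferences is linear in the size of $\theta$. One applies the two rules for the main connective, beginning with the rule that introduces a fresh label or variable if there is one, and continues with the subformulae. This is the rule $(gax)$ of [11], and it does not need $(ds)$.

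Rename the eigenvariables of $\mathcal D$ apart from each other and from $S$. Replace by $0$ every other free variable of $\mathcal D$ that is not free in $\Sigma,\psi$. Now translate $\mathcal D$ from its conclusion upwards.

- An assumption is translated by $(gax)$.
- An introduction is translated by the corresponding right rule.
- An elimination is translated by a cut on its major premise at the current label, followed by the left rule on that cut formula. The resulting premises are closed by $(gax)$ or by the translations of the subderivations.

Outside $(gax)$, left rules act only on newly introduced cut formulae, so no assumption is consumed. The current label only moves forward, and each eigenvariable receives a domain atom when introduced. Hence all assumptions remain reachable and all instantiating terms are available. Both the number of inferences and the sizes of the sequents are polynomially bounded. ∎

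**Proof of Lemma 9.** Treat $I$ as a unary predicate letter, and substitute its fixed definition at the end. Let $\delta$ be the required conclusion. We first derive $\delta$ classically, following [3, 13, 16].

*Short formulae.* Let $x\doteq x'$ be the fixed formula saying that $x$ and $x'$ are interchangeable in $I$ and in each argument place of $P$. It defines an equivalence relation. Substitution of $\doteq$-equivalents in formulae over $I,P,0$ has polynomial-size proofs. If every element is equivalent to $0$, then (P1) gives $P(0,0,0)$, and $\delta$ holds with all $z_i=0$. So assume that some element is not equivalent to $0$.

For formulae $p_1,\dots,p_4$, let $\Psi(p_1,\dots,p_4)$ be
$$\big(c\doteq0\to(p_1\to p_2\land P(x_1,y,x_2))\big)\ \land\ \big((p_3\to p_4\land P(x_3,y,x_4))\to c\doteq0\big).$$
Define $G_0(c,y):=(c\doteq0\leftrightarrow I(y))$ and
$$
\begin{aligned}
G_{k+1}(c,y):={}&\forall x_1\exists x_2\exists x_3\forall x_4\,\exists c_1\dots\exists c_4\,\Big(\Psi(c_1\doteq0,\dots,c_4\doteq0)\\
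&\quad\land\ \forall c'\forall x'\Big(\bigvee_{i=1}^4(c'\doteq c_i\land x'\doteq x_i)\to G_k(c',x')\Big)\Big).
\end{aligned}
$$
Put $I_k(y):=G_k(0,y)$. Since $G_k$ occurs only once in $G_{k+1}$, these formulae have size $O(k+1)$. We derive successively
$$G_k(c,y)\leftrightarrow(c\doteq0\leftrightarrow I_k(y))\tag{5}$$
and
$$I_{k+1}(y)\leftrightarrow\forall x\big(I_k(x)\to\exists z(I_k(z)\land P(x,y,z))\big).\tag{6}$$

For $k=0$, (5) is immediate. Given (5) for $k$, the second conjunct inside $G_{k+1}$ says that $c_i\doteq0\leftrightarrow I_k(x_i)$ for each $i$. Such $c_i$ exist by our assumption. Hence $G_{k+1}(c,y)$ is equivalent to
$$\forall x_1\exists x_2\exists x_3\forall x_4\,\Psi(I_k(x_1),\dots,I_k(x_4)).$$
This says that $c\doteq0$ is equivalent to the right-hand side of (6). Taking $c=0$ gives (6), and then (5) follows for $k+1$. Each stage uses a bounded number of inferences, apart from substitution of equivalents.

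*The chain.* We show that each $I_k$ contains $0$ and is closed under $f$. For $I_0$ this is assumed. Given the claim for $I_k$, we obtain $I_{k+1}(0)$ from (6) and (P1), with $z=fx$. If $I_{k+1}(y)$ holds, then two applications of (6), followed by (P2), give $I_{k+1}(fy)$.

Now put $z_0=0$, so that $I_n(z_0)$. From $I_{n-i}(z_i)$ and $I_{n-i-1}(0)$, equivalence (6) gives $z_{i+1}$ with $P(0,z_i,z_{i+1})$ and $I_{n-i-1}(z_{i+1})$. After $n$ steps we obtain $\delta$. Each intermediate statement is proved once and then used as a lemma, so the classical derivation has polynomial size.

*Removing classical reasoning.* Apply the Gödel–Gentzen negative translation with $\delta$ in place of $\bot$ [5, 17]. This gives an intuitionistic derivation of polynomial size. The assumptions are universal Horn sentences with atomic conclusions, so they imply their own translations. Since $\delta$ is an existentially quantified conjunction of atoms, its translation implies $(\delta\to\delta)\to\delta$, and hence $\delta$, by a derivation of polynomial size. ∎
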